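\documentclass[prd,a4paper,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\usepackage{units}
\usepackage{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\DN}{\Delta N_\mathrm{eff}}
\newcommand{\TRH}{T_\mathrm{RH}}
\newcommand{\Geff}{\Gamma_\mathrm{eff}}
\newcommand{\req}{\rho_\mathrm{eq}}

\begin{document}

\title{Unbroken \texorpdfstring{$B-L$}{B-L} below the Thermal Floor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An unbroken gauged $U(1)_{B-L}$ implies three light right-handed neutrinos, which contribute $\DN \geq 0.14$ to the cosmic radiation density if they were ever in equilibrium. Existing limits on the gauge boson $Z'$ rest on data that tolerate this floor, whereas the recent bound $\DN<0.107$ lies in the crossover between freeze-in and thermalization. Using the customary temperature ansatz for the neutrinos, we derive a closed-form lower bound on $\DN$ that holds throughout this crossover. It accounts for quantum statistics, inverse decays, the $Z'$ lifetime, and kinetic mixing. For masses between a TeV and the reheating temperature we obtain $g' < 1.9\times 10^{-7}\sqrt{M_{Z'}/\unit{TeV}}$ at $95\%$~C.L., independent of the kinetic mixing angle. Above $\unit[2]{TeV}$ this is four orders of magnitude stronger than the best previous limit. If radiation domination is only assumed to reach back to sphaleron freeze-out, we still find $M_{Z'}/g' > \unit[0.7]{PeV}$.
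\end{abstract}

\maketitle

\section{Introduction}

No experiment has so far seen a change in $B-L$, and this quantum number may well be the conserved charge of a gauge symmetry. Little has to be added to the Standard Model (SM) in that case. Three right-handed neutrinos $\nu_R$ remove the anomalies and turn neutrinos into Dirac particles, and the gauge boson $Z'$ can have a St\"uckelberg mass~\cite{Feldman}. The baryon asymmetry can be produced by neutrinogenesis~\cite{Dick}. Heeck surveyed the coupling $g'$ and mass $M_{Z'}$ of this model in Ref.~\cite{Heeck}, for vanishing kinetic mixing. Resonant $\nu_R$ production in the early Universe gave strong limits below $\unit[10]{GeV}$, while heavy bosons only had to satisfy $M_{Z'}/g'\gtrsim \unit[7]{TeV}$.

The cosmological limit has been refined several times since~\cite{Abazajian,Adshead,Esseili,Caloni,Herbermann,Liu}. For a heavy $Z'$, the strongest result known to us is that of Herbermann and Lindner~\cite{Herbermann}, based on the bound $\DN<0.17$ on extra radiation~\cite{ACT}. This still admits $\nu_R$ that were once in equilibrium, provided they decoupled above $\unit[40]{GeV}$. Earlier decoupling can lower their contribution as far as the thermal floor
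\begin{align}
 \Delta N_\mathrm{th} = 3\left(\frac{10.75}{106.75}\right)^{4/3} = 0.1406\,.
\end{align}
A new helium measurement has now pushed the bound below this value~\cite{Yeh}. Combining it with deuterium, the cosmic microwave background (CMB), and baryon acoustic oscillations (BAO), Goldstein and Hill find $N_\mathrm{eff} = 2.990\pm 0.070$ and~\cite{Goldstein}
\begin{align}
 \DN < 0.107 \,\text{ at } 95\% \text{ C.L.}
 \label{eq:data}
\end{align}

It was foreseen that crossing the floor would strengthen the $Z'$ limits drastically. Order-of-magnitude thermalization lines are given in Refs.~\cite{Abazajian,Liu}, and forecasts for future CMB experiments in Refs.~\cite{Adshead,Caloni,Herbermann}. The tension between thermal $\nu_R$ and recent data has also been noted in other models~\cite{Ma,Coriano}. We are not aware of a $B-L$ limit based on Eq.~\eqref{eq:data}. It allows $76\%$ of the equilibrium energy density, so neither the freeze-in approximation nor a decoupling temperature is adequate.

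In this letter we derive an inequality, Eq.~\eqref{eq:master}, that bounds $\DN$ from below on both sides of the thermalization threshold, for any initial $\nu_R$ and $Z'$ abundance. Together with Eq.~\eqref{eq:data} it yields limits on the full three-parameter model, including kinetic mixing. The size of the improvement is owed to the new data; the inequality is what turns them into a limit. We claim no improvement for masses below about $\unit[100]{GeV}$.

Section~\ref{sec:model} provides the couplings and decay rates. The inequality and the limits are derived in Sec.~\ref{sec:limits}. Section~\ref{sec:comments} examines the assumptions behind them, and Sec.~\ref{sec:conclusion} contains our conclusions.

\section{Model}
\label{sec:model}

The $Z'$ couples to $B-L$ with strength $g'$ and mixes with the hypercharge field $B$ through $\frac12 \sin\chi\, F^Y_{\mu\nu}F'^{\mu\nu}$~\cite{Holdom}. The kinetic terms become canonical after the substitutions $B\to B+\tan\chi\, Z'$ and $Z'\to Z'/\cos\chi$. Far above the electroweak scale, the new boson then has mass $M$ and couples to $g\,[(B-L)+\xi Y]$, where
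\begin{align}
 M = \frac{M_{Z'}}{\cos\chi}\,, && g = \frac{g'}{\cos\chi}\,, && \xi = \frac{g_Y \sin\chi}{g'}\,.
\end{align}
Since $g^2/M\geq g'^2/M_{Z'}$ and $M/g = M_{Z'}/g'$, limits on these two combinations carry over to the original parameters.

A Weyl fermion of charge $q$ contributes $q^2 g^2 M/24\pi$ to the $Z'$ width, and a complex scalar half as much. Summing over the SM Weyl fermions gives
\begin{align}
 \sum (B-L)^2 = 13\,, && \sum (B-L)\,Y = 8\,,
\end{align}
and $\sum Y^2 = 10$, to which the Higgs doublet adds $1/4$. The widths into $\nu_R$ and into SM particles are therefore
\begin{align}
 \Gamma_R = \frac{g^2 M}{8\pi}\,, && \Gamma_S = S\,\frac{g^2 M}{24\pi}\,,
\end{align}
with
\begin{align}
 S = 13+16\,\xi+\tfrac{41}{4}\,\xi^2 = \tfrac{277}{41}+\tfrac{41}{4}\left(\xi+\tfrac{32}{41}\right)^2 .
 \label{eq:S}
\end{align}
Kinetic mixing thus cannot decouple the $Z'$ from either sector. The branching ratios $B_{R,S} = \Gamma_{R,S}/(\Gamma_R+\Gamma_S)$ obey
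\begin{align}
 B_S = \tfrac{13}{16} \ \text{ for } \chi=0\,, && B_S\geq \tfrac{277}{400} \ \text{ for any } \chi\,.
 \label{eq:BS}
\end{align}
Here and below, ``any $\chi$'' means any angle for which the $Z'$ remains narrow. We take $M\gtrsim \unit[1]{TeV}$, so that SM masses and $Z$--$Z'$ mixing are small corrections.\footnote{For $\chi=0$ one can go down to $M\sim\unit[100]{GeV}$, because removing the top quark changes $B_S$ by only $1\%$.} The neutrino Yukawa couplings play no role in $\nu_R$ production~\cite{Luo}.

\section{Limits}
\label{sec:limits}

We use the following approximations, whose accuracy is discussed in Sec.~\ref{sec:comments}.
\begin{enumerate}
\item[(i)] Below the reheating temperature $\TRH$, the SM plasma acts as a heat bath of temperature $T$. It dominates the expansion and conserves its entropy.
\item[(ii)] Rates are taken at leading order, with massless decay products and no particle--antiparticle asymmetries. The Higgs channel is given the same statistical factors as the fermions. It is absent for $\chi=0$ and never exceeds $5\%$ of $\Gamma_S$.
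\item[(iii)] In the collision terms, the $\nu_R$ have a Fermi--Dirac distribution whose temperature $T_R$ is fixed by their energy density, as in Refs.~\cite{Adshead,Herbermann}:
\begin{align}
 \rho_R = \req(T_R)\,, && \req(T)\equiv \tfrac{7\pi^2}{40}\,T^4 .
\end{align}
\end{enumerate}
Nothing is assumed about the $Z'$ distribution. For now we set $g_*=106.75$, so that $T\propto 1/a$ for scale factor $a$. With $x\equiv M/T$ the Hubble rate is then
\begin{align}
 H = \frac{H_M}{x^2}\,, && H_M = \sqrt{\frac{4\pi^3 g_*}{45}}\,\frac{M^2}{M_\mathrm{Pl}}\,,
\end{align}
where $M_\mathrm{Pl} = \unit[1.22\times 10^{19}]{GeV}$. The late-time value $r$ of $\rho_R/\req(T)$ determines $\DN = r\,\Delta N_\mathrm{th}$, so Eq.~\eqref{eq:data} requires $r<0.761$.

\subsection{Energy transfer}

A $Z'$ of momentum $k$ and energy $E$ decays into fermions of energies $p_\pm = (E\pm k c)/2$, where $c$ is the cosine of the decay angle in its rest frame. For helicity $\lambda$ we define the inverse-decay and Pauli factors
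\begin{align}
 N_\lambda(T) &= \int_{-1}^1 \dd c\ \omega_\lambda\, f(p_+/T)\, f(p_-/T)\,,\\
 P_\lambda(T) &= \int_{-1}^1 \dd c\ \omega_\lambda \left[1-f(p_+/T)-f(p_-/T)\right] ,
\end{align}
with $f(y) = (e^y+1)^{-1}$. Only the part of the angular distribution that is even in $c$ enters, so fermions of either chirality have $\omega_{\pm1} = \frac38(1+c^2)$ and $\omega_0 = \frac34 (1-c^2)$. At fixed comoving momentum, the $Z'$ occupation number $F_\lambda$ evolves as
\begin{align}
\begin{split}
 \frac{E}{M}\frac{\dd F_\lambda}{\dd t} &= \Gamma_S\left[N_\lambda(T)-P_\lambda(T) F_\lambda\right]\\
 &\quad+\Gamma_R\left[N_\lambda(T_R)-P_\lambda(T_R) F_\lambda\right] .
\end{split}
\end{align}
This includes Bose enhancement as well as Pauli blocking. Abbreviating $\int_k \equiv \sum_\lambda\int \dd^3 k/(2\pi)^3$ and $D\rho \equiv a^{-4}\,\dd (a^4\rho)/\dd t$, the energy densities obey
\begin{align}
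 D\rho_R &= M\Gamma_R \int_k \left[P_\lambda(T_R)F_\lambda - N_\lambda(T_R)\right] ,\\
\begin{split}
 D\rho_{Z'} &= M\Gamma_S \int_k \left[N_\lambda(T)-P_\lambda(T)F_\lambda\right]\\
 &\quad - D\rho_R + H(\rho_{Z'}-3p_{Z'})\,,
\end{split}
\end{align}
where $p_{Z'}$ is the $Z'$ pressure.

It is familiar from freeze-in calculations that undecayed parents can be counted with their branching ratio (cf.\ Ref.~\cite{Hall}). The same bookkeeping is useful here, despite the back-reaction. Define
\begin{align}
 U\equiv \rho_R + B_R\,\rho_{Z'}\,, && \Geff\equiv B_S\Gamma_R = B_R \Gamma_S\,.
\end{align}
Adding the two equations gives
\begin{align}
\begin{split}
 DU &= C(T)-C(T_R) + B_R H(\rho_{Z'}-3p_{Z'})\\
 &\quad + M\Geff \int_k \left[P_\lambda(T_R)-P_\lambda(T)\right]F_\lambda\,,
\end{split}
\label{eq:DU}
\end{align}
with $C(T)\equiv M\Geff\int_k N_\lambda(T)$. The unknown $Z'$ distribution survives only in the last two terms. One is the energy gained by a massive particle relative to radiation before it decays~\cite{Adshead}. The other arises because Pauli blocking favors decays into the colder sector~\cite{Herbermann}. Both are non-negative for $T_R\leq T$, and hence
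\begin{align}
 DU \geq C(T)-C(T_R) \quad\text{for } T_R\leq T\,.
 \label{eq:DUbound}
\end{align}

To evaluate $C$ we use $\sum_\lambda \omega_\lambda = 3/2$ and trade $(k,c)$ for $(y,y') = (p_+,p_-)/T$:
\begin{align}
 C(T) &= \frac{3}{2\pi^2}\, M\Geff\, T^3 L(M/T)\,,\\
 L(x) &= \int_{4yy'>x^2}\dd y\,\dd y'\,(y+y')\,f(y)f(y')\,.
\end{align}
The function $L$ decreases with $x$, so $C$ increases with $T$. Integrating over $x$ first, we also find
\begin{align}
\begin{split}
 A &\equiv \int_0^\infty \dd x\, x^2 L(x)\\
 &= \frac83\int \dd y\,\dd y'\,(yy')^{3/2}(y+y')f(y)f(y')\\
 &= \frac{15\pi}{2}\,\eta(\tfrac52)\,\eta(\tfrac72) = 18.95\,,
\end{split}
\end{align}
with the Dirichlet function $\eta$. The product $\eta(\frac52)\eta(\frac72) = 0.804$ reproduces the statistical factor $0.80$ quoted for pure freeze-in in Ref.~\cite{Adshead}.

Now write $u\equiv U/\req(T)\equiv\theta^4$ and introduce the normalized production profile $m(x)\equiv x^2L(x)/A$. From $\rho_R\leq U$ we have $T_R\leq\theta T$. Whenever $u\leq 1$, Eq.~\eqref{eq:DUbound} therefore implies
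\begin{align}
 \frac{\dd u}{\dd x}\geq \tau\left[m(x)-\theta^5\, m(x/\theta)\right] .
 \label{eq:ode}
\end{align}
All model parameters are collected in
\begin{align}
 \tau = \frac{60 A}{7\pi^4}\,\frac{\Geff}{H_M} = 4.72\times 10^{13}\, B_S\, g^2\,\frac{\unit{TeV}}{M}\,.
 \label{eq:tau}
\end{align}

The decrease of $g_*$ at lower temperatures does not spoil Eq.~\eqref{eq:ode}. Let $\bar T\propto 1/a$ be the temperature of a plasma with $106.75$ degrees of freedom and the actual entropy density, and let $\bar H$ be its Hubble rate. Then $T=\beta\bar T$ with $\beta\geq1$, while $H\leq\beta^2\bar H$ and $C(T)\geq\beta^3 C(\bar T)$. For $\theta\leq1$ it follows that
\begin{align}
 \frac{C(T)-C(\theta\bar T)}{H}\geq\frac{C(\bar T)-C(\theta\bar T)}{\bar H}\,.
\end{align}
Our formulae thus remain valid with $T$ read as $\bar T$. The two differ by no more than about $2\%$ above $\unit[130]{GeV}$.

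\subsection{From freeze-in to thermalization}

Equation~\eqref{eq:ode} is not separable, but it can be integrated to a bound. Let $v(x)$ solve the corresponding equality with $v(x_0)=0$ at $x_0 = M/\TRH$. The right-hand side is proportional to $L(x)-\theta^3L(x/\theta)$, which decreases with $\theta$ and vanishes linearly at $\theta=1$. Consequently $v$ increases and stays below one. At any point with $u<v$, Eq.~\eqref{eq:ode} applies and gives $\dd u/\dd x\geq\dd v/\dd x$. The difference $u-v$ starts out non-negative, so it can never turn negative. Once all $Z'$ have decayed we have $u=r$, and thus $r\geq v(\infty)$.

Set $\theta = v^{1/4}$ from here on and define
\begin{align}
 \Psi(v) &\equiv \int_0^v\frac{\dd v'}{1-v'^{\,3/2}}\,,\\
 I(x) &\equiv\int_x^\infty\dd x'\, m(x')\,,\\
 Q(x,\theta) &\equiv \frac{I(x)-\theta^6\, I(x/\theta)}{1-\theta^6}\,.
\end{align}
The equation for $v$ reads $\dd\Psi/\dd x = -\tau\,\partial_x Q$, so that
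\begin{align}
 \frac{\dd}{\dd x}\left[\Psi(v)+\tau\, Q(x,\theta)\right] = \tau\,\frac{\partial Q}{\partial\theta}\,\frac{\dd\theta}{\dd x}\,.
 \label{eq:monotone}
\end{align}
To find the sign of $\partial_\theta Q$, note that $Q$ is the slope of the chord of $\phi(w) = w\, I(xw^{-1/6})$ between $w=\theta^6$ and $w=1$. With $z = xw^{-1/6}$ we have
\begin{align}
 \frac{\dd\phi}{\dd w} &= I(z)+\frac{z\,m(z)}{6}\,,\\
 \frac{\dd}{\dd z}\frac{\dd\phi}{\dd w} &= \frac{z^3L'(z)-3z^2L(z)}{6A}<0\,.
\end{align}
Since $z$ decreases with $w$, the function $\phi$ is convex. Its chord slope $Q$ therefore grows with $\theta$. It is also bounded by the slope at $w=1$, namely $I(x)+x\,m(x)/6$, and so vanishes for $x\to\infty$.

The bracket in Eq.~\eqref{eq:monotone} is hence non-decreasing. It starts at $\tau I(x_0)$ and ends at $\Psi(v(\infty))$. We conclude that either $\DN\geq\Delta N_\mathrm{th}$ or
\begin{align}
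 \boxed{\ \Psi\!\left(\frac{\DN}{\Delta N_\mathrm{th}}\right)\geq\tau\, I\!\left(\frac{M}{\TRH}\right) .\ }
 \label{eq:master}
\end{align}
No approximation beyond (i)--(iii) has been made. The integral $\Psi$ is elementary,
\begin{align}
 \Psi(r) = \frac13\ln\frac{1+\sqrt r+r}{(1-\sqrt r)^2}-\frac{2}{\sqrt3}\arctan\frac{\sqrt{3r}}{2+\sqrt r}\,.
\end{align}
For small $r$ we have $\Psi\simeq r$ and recover the freeze-in yield for prompt decays. For $r\to1$, $\Psi$ diverges and we recover the thermal floor.

Two simple bounds on $I$ suffice in the following. The first follows from $L(x)\leq L(0) = \frac{\pi^2}{6}\ln2$. The second follows from $f(y)\geq e^{-y}/2$, which gives $L(x)\geq x^2K_2(x)/4$, together with $K_2(x)\geq\sqrt{\pi/2x}\,e^{-x}$:
\begin{align}
 I(x) &\geq 1-0.0201\,x^3\,, \label{eq:Ismall}\\
 I(x) &\geq 0.0165\,x^{7/2}e^{-x}\,. \label{eq:Ilarge}
\end{align}

\subsection{High reheating temperature}

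Inserting Eq.~\eqref{eq:tau} into Eq.~\eqref{eq:master}, an observational bound $r<r_\mathrm{max}<1$ translates into
\begin{align}
 g' < 1.46\times10^{-7}\sqrt{\frac{\Psi(r_\mathrm{max})}{B_S\, I(M/\TRH)}}\,\sqrt{\frac{M_{Z'}}{\unit{TeV}}}\,.
 \label{eq:general}
\end{align}
For $\TRH\geq M$ we may set $I=0.98$ by Eq.~\eqref{eq:Ismall}. With $\Psi(0.761)=1.14$ and Eq.~\eqref{eq:BS}, we arrive at the $95\%$~C.L.\ limit
\begin{align}
 g' < \sqrt{\frac{M_{Z'}}{\unit{TeV}}}\times
 \begin{cases}
 1.7\times10^{-7}\,, & \chi=0\,,\\
 1.9\times10^{-7}\,, & \text{any }\chi\,.
 \end{cases}
 \label{eq:limit}
\end{align}
Table~\ref{tab:limits} shows the outcome for other data combinations.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{lcccc}
Data & $\DN<$ & $\Psi$ & $\chi=0$ & any $\chi$\\
\hline
Ref.~\cite{Goldstein}, no BAO & 0.0913 & 0.86 & 1.5 & 1.6\\
Ref.~\cite{Goldstein}, baseline & 0.107 & 1.14 & 1.7 & 1.9\\
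Ref.~\cite{Goldstein}, with low-$\ell$ EE & 0.116 & 1.36 & 1.9 & 2.1\\
Ref.~\cite{Yeh} & 0.125 & 1.67 & 2.1 & 2.3\\
\end{tabular}
\end{ruledtabular}
\caption{Upper limits on $g'$ at $95\%$~C.L.\ for $\TRH\geq M$. The last two columns are in units of $10^{-7}\sqrt{M_{Z'}/\unit{TeV}}$.}
\label{tab:limits}
\end{table}

The standard-cosmology limit of Ref.~\cite{Herbermann} assumes the same thermal history. Above $\unit[2]{TeV}$ it is set by decoupling at $\unit[40]{GeV}$, which we estimate in the next subsection to mean $M_{Z'}/g'\gtrsim\unit[0.6]{PeV}$. For $\chi=0$, the limit on $g'$ thus drops from about $3\times10^{-3}$ to $2.5\times10^{-7}$ at $\unit[2]{TeV}$, and from $2\times10^{-2}$ to $5.5\times10^{-7}$ at $\unit[10]{TeV}$. The latter corresponds to $M_{Z'}/g'>\unit[1.8\times10^{10}]{GeV}$, where Ref.~\cite{Heeck} had $\unit[6.9]{TeV}$.

\subsection{Low reheating temperature}

For $M\gtrsim 20\,\TRH$ the resonance is strongly Boltzmann suppressed, and we turn to the contact interaction. Each $\nu_R$ flavor annihilates into a Weyl fermion of charge $q$ with cross section $\sigma = q^2g^4s/12\pi M^4$. With Maxwell--Boltzmann statistics and M{\o}ller velocity $v_\mathrm{M}$, the net energy transfer is $C_c(T)-C_c(T_R)$, where
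\begin{align}
\begin{split}
 C_c(T) &= 3\sum_\mathrm{SM}\int\frac{\dd^3p\,\dd^3p'}{(2\pi)^6}\,(p+p')\,\sigma v_\mathrm{M}\,e^{-(p+p')/T}\\
 &= \frac{48\,S}{\pi^5}\,\frac{g^4T^9}{M^4}\,.
\end{split}
\end{align}
We multiply this by $0.88$, the Fermi--Dirac correction found for the same four-fermion process in SM neutrino decoupling~\cite{Escudero}. An error of $10\%$ in this factor would move the limit by $2.5\%$. Elastic scattering only heats the $\nu_R$ further and is dropped.

Equating the relaxation rate $\frac94 C_c/\req$ with $H$ at $T=\unit[40]{GeV}$ gives the value $M/g\simeq\unit[0.6]{PeV}$ used above. Below the thermal floor we instead integrate
\begin{align}
 -\frac{\dd u}{\dd\ln T}\geq\frac{C_c(T)}{\req(T) H}\left(1-u^{9/4}\right) ,
\end{align}
now with $u=\rho_R/\req(T)$. The prefactor scales as $T^3$, so
\begin{align}
 \int_0^r\frac{\dd u}{1-u^{9/4}}\geq \unit[1.9\times10^{16}]{GeV}\times S\,\frac{g^4\,\TRH^3}{M^4}\,.
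\end{align}
The left-hand side equals $0.956$ at $r=0.761$. Using Eq.~\eqref{eq:S} we find
\begin{align}
 \frac{M_{Z'}}{g'} > \left(\frac{\TRH}{\unit[130]{GeV}}\right)^{3/4}\!\times
 \begin{cases}
 \unit[0.87]{PeV}, & \chi=0\,,\\
 \unit[0.74]{PeV}, & \text{any }\chi\,.
 \end{cases}
 \label{eq:contact}
\end{align}

The model itself motivates a minimal $\TRH$. Its only source of baryon number violation is the sphalerons, which freeze out at $\unit[131.7\pm2.3]{GeV}$~\cite{DOnofrio}. Suppose then only that assumption (i) holds from that moment on. Since our bounds allow any initial abundance, we can start the evolution at $\unit[130]{GeV}$, whatever happened earlier.

Equation~\eqref{eq:contact} then covers $M\geq\unit[2.6]{TeV}$. For $\unit[1]{TeV}\leq M\leq\unit[2.6]{TeV}$, Eq.~\eqref{eq:Ilarge} gives $I\geq I(20)>10^{-6}$, and Eq.~\eqref{eq:general} implies $M_{Z'}/g'\gtrsim\unit[5]{PeV}$. At $M=\unit[2]{TeV}$, for example, it gives $g'<4\times10^{-5}$. Altogether,
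\begin{align}
 M_{Z'}/g'>\unit[0.7]{PeV}\,\text{ at }95\%\text{ C.L.}
 \label{eq:sphaleron}
\end{align}
for all $M\gtrsim\unit[1]{TeV}$ and any $\chi$. For $M\gg\unit[3]{TeV}$ the gain over Ref.~\cite{Herbermann} is only a factor of about $1.5$ at $\chi=0$ in this minimal history. It grows as $\TRH^{3/4}$.

\section{Comments}
\label{sec:comments}

Equation~\eqref{eq:master} is exact within (i)--(iii). The error estimates in this section concern these approximations and are not strict bounds.

\subsection{Neutrino spectrum}

The $\nu_R$ and $Z'$ hold at most about $8\%$ of the energy density in equilibrium. Treating the SM as a heat bath should hence affect $\tau$ at this level, and $g'$ by about $4\%$. Thermal masses were found to be a percent-level effect in Ref.~\cite{Herbermann}. The least controlled input is the ansatz (iii), which we have not derived. We test it in three ways, using Maxwell--Boltzmann statistics, prompt $Z'$ decays, and $\TRH\gg M$.

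First, one can replace (iii) by a spectrum $u\,e^{-p/T}$. The back-reaction is then proportional to $u^2$, so $r=\tanh\tau$. The allowed range shrinks from $\tau<1.14$ to $\tau<1.00$.

Second, the leading back-reaction can be calculated without any ansatz. A mode $y=p/T$ is filled at a rate per unit $x$ proportional to $(x/y)^2e^{-y-x^2/4y}$. To first order its occupation is
\begin{align}
 f_1(y,x) = \frac{\tau_1}{\sqrt y}\,e^{-y}\,\frac{\gamma(\frac32,x^2/4y)}{\Gamma(\frac32)}\,, && \tau_1 = \frac{6\,\tau}{\Gamma(\frac72)}\,,
\end{align}
with the lower incomplete gamma function $\gamma$. We insert $f_1$ into $L$ to obtain the loss term and substitute $x^2=4yy'\zeta$. The $y$ and $y'$ integrals then factorize, leaving
\begin{align}
 r &= \tau\left[1-\frac{16}{15\pi}\,J\,\tau_1^2+\dots\right] ,\\
 J &= \int_0^1\dd\zeta\,\zeta^{7/2}\,b^3\left(1+\tfrac32b\right)\left(2+3b+\tfrac{15}{4}b^2\right) ,
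\end{align}
where $b=1/(1+\zeta)$. Simpson's rule gives $J\simeq0.36$, so $r=\tau-0.40\,\tau^3+\dots$. Equation~\eqref{eq:master} instead corresponds to $\tau-\frac25\tau^{5/2}+\dots$. It overestimates the leading back-reaction for $\tau<1$ and matches it near $\tau=1$, where our limit lies.

Third, we can exaggerate the back-reaction by letting each $\nu_R$ annihilate on a fully thermal population of partners. Ignoring the redistribution of momenta, each mode then relaxes independently with optical depth $\tau_1/\sqrt y$. Averaging with the energy weight $y^3e^{-y}/6$ and keeping two cumulants gives $1-r\simeq\exp(-\tau+0.043\,\tau^2)$, and hence $\tau\lesssim1.5$.

These alternatives move the limit on $g'$ by between $-6\%$ and $+16\%$.

\subsection{Data and thermal history}

Our limits exist only as long as the thermal floor is excluded. The value $N_\mathrm{eff}=3.044+0.141$ lies $2.8\sigma$ above the mean of Ref.~\cite{Goldstein}, so they cannot be extended beyond roughly $99\%$~C.L. They also depend on the new helium measurement.

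A non-standard history can lower the floor~\cite{Herbermann}. It drops below Eq.~\eqref{eq:data} if the SM entropy grows by more than a factor $0.761^{-3/4}=1.23$ after $\nu_R$ production has ended, or if $g_*>131$ at that time. The two extra scalar doublets of neutrinogenesis do not suffice, unless they decay far from equilibrium. If they are relativistic during $\nu_R$ production, we have $g_*=114.75$, $r_\mathrm{max}=0.838$, and $\Psi=1.41$, which weakens Eq.~\eqref{eq:limit} by $13\%$.

\subsection{Broken $B-L$}

The origin of $M_{Z'}$ did not enter the derivation. Equations~\eqref{eq:general} and~\eqref{eq:contact} therefore also hold when $B-L$ is broken spontaneously in a way that keeps neutrinos Dirac, provided the breaking precedes the production epoch. They do not apply to seesaw models, in which the $\nu_R$ are heavy and decay.

\section{Conclusion}
\label{sec:conclusion}

Cosmological data have begun to exclude three thermalized right-handed neutrinos, which changes the status of unbroken $B-L$ with a heavy gauge boson. We derived a closed-form lower bound on $\DN$ that connects freeze-in to the thermal floor and requires no knowledge of the $Z'$ distribution. For $\unit{TeV}\lesssim M_{Z'}\lesssim\TRH$ it gives $g'<1.9\times10^{-7}\sqrt{M_{Z'}/\unit{TeV}}$, with an estimated theoretical uncertainty of about $20\%$. Above $\unit[2]{TeV}$ this improves the best previous limit by four orders of magnitude, and no choice of kinetic mixing evades it. A standard history back to sphaleron freeze-out is already enough for $M_{Z'}/g'>\unit[0.7]{PeV}$. Future bounds on $\DN$ can be converted directly through Eq.~\eqref{eq:general}.

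\end{document}
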